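\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathcal G}\newcommand{\FF}{\mathcal F}\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}\newcommand{\NN}{\mathcal N}\newcommand{\AAA}{\mathcal A}
\newcommand{\e}{\varepsilon}\newcommand{\hh}{\mathfrak h}\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ngl}{\mathrm{negl.}}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newtheorem{theo}{Theorem}\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}\newtheorem{fact}{Fact}

\begin{document}
\title{A Gumbel law for smoothed empirical likelihood,\\ uniformly in bandwidth down to the Erd\H os--R\'enyi scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the kernel-smoothed empirical likelihood ratio for a conditional probability $\PP(Y\in B\mid Z=z)$, maximised over the location $z\in\R^d$, over the sets $B$ of an arbitrary Vapnik--Chervonenkis class, and over an interval of bandwidths $h$. Varron and Van Keilegom found the almost sure rate of this maximum and asked for a limit law. We prove that, once $\log h^{-d}$ and a constant are subtracted, it converges to the standard Gumbel law. This holds under their assumptions. For any kernel that is not countably valued it holds on the whole range $c_0\log n/n\le h^d\le h_0^d$, whose lower end cannot be improved beyond the value of $c_0$. No local stationarity is assumed and no Gaussian approximation is used. Under a bandwidth condition that is stronger by a power of $\log\log n$, random sign changes yield simultaneous confidence bands of exact asymptotic level.
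\end{abstract}

\noindent{\large Key Words:} Local empirical processes, empirical likelihood, uniformity in bandwidth, extreme values, large deviations.

\section{Introduction and statement of the main results}

Let $(Y_i,Z_i)_{i\le n}$ be independent copies of a vector $(Y,Z)\in\R^{d'}\times\R^d$. Let $K$ be a kernel, $\CC$ a class of Borel subsets of $\R^{d'}$, and $H\subset\R^d$ a compact set with nonempty interior. For $B\in\CC$, $h>0$ and $z\in H$, the smoothed version of $\PP(Y\in B\mid Z=z)$ is
\[
m(B,h,z):=\frac{\E\big[1_B(Y)K\big((Z-z)/h\big)\big]}{\E\big[K\big((Z-z)/h\big)\big]},
\]
and the empirical likelihood ratio of a candidate value $\theta$ is
\[
\RR_n(\theta,B,h,z):=\max\Big\{\prod_{i=1}^n np_i:\ \sum_{i=1}^np_iK\Big(\frac{Z_i-z}h\Big)\big(1_B(Y_i)-\theta\big)=0,\ p_i\ge0,\ \sum_{i=1}^n p_i=1\Big\},
\]
with $\max\emptyset=0$. Given bandwidths $h_n\le\hh_n$, we study
\[
M_n:=\sup_{z\in H,\ B\in\CC,\ h_n\le h\le\hh_n}\Big\{-\log\RR_n\big(m(B,h,z),B,h,z\big)-\log h^{-d}\Big\}.
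\]
The intervals $\{\theta:\RR_n(\theta,B,h,z)\ge h^de^{-u}\}$ all cover their targets exactly when $M_n\le u$. The law of $M_n$ is therefore what one needs for a band that stays valid however $h$ is chosen from the data.

Theorem \ref{main} gives the limit law of $M_n$, and Theorem \ref{boot} gives data-driven critical values. Both rest on Theorem \ref{over}, a result on general empirical processes, which we prove first, in Section \ref{Pover}. Theorems \ref{main} and \ref{boot} are proved in Sections \ref{Pmain} and \ref{Pboot}. As usual, we assume that all suprema can be restricted to countable index sets.

\subsection{A result of Varron and Van Keilegom}

Einmahl and Mason (2000) obtained exact almost sure rates for kernel estimators along one bandwidth sequence. Einmahl and Mason (2005) obtained the order of magnitude uniformly over $h^d\ge c\log n/n$. Varron and Van Keilegom (2011) combined exactness with uniformity in $h$. For empirical likelihood they used the following assumptions, which we keep throughout.

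\begin{description}
\item[$(Hf)$] $(Y,Z)$ has a density that is continuous in $z$ on an open neighbourhood of $H$. On that neighbourhood $f_Z$ is continuous and bounded away from $0$ and $\infty$.
\item[$(HK)$] $K$ has bounded variation, vanishes outside $[-1/2,1/2]^d$ and integrates to $1$. Its translates and dilates form a VC subgraph class.
\item[$(H\CC)$] $\CC$ is a VC class, and $\inf_{z\in H,\,B\in\CC}\Var(1_B(Y)\mid Z=z)>0$.
\end{description}

\begin{theo}[Varron, Van Keilegom, 2011]\label{VVK}
Suppose that $h_n=o(\hh_n)$ and that both sequences satisfy $h\downarrow0$, $nh^d\uparrow\infty$, $\log(1/h)/\log\log n\to\infty$ and $nh^d/\log(1/h)\to\infty$. Then, almost surely,
\[
\sup_{z\in H,\ B\in\CC,\ h_n\le h\le\hh_n}\frac{-\log\RR_n(m(B,h,z),B,h,z)}{\log h^{-d}}\longrightarrow1 .
\]
\end{theo}

They left the limit distribution as an open problem. On the basis of simulations they suggested that a linear transformation of the ratio, allowed to depend on $(z,B,h)$, might produce a nondegenerate limit.

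\subsection{The limit law}

Write $l_n:=\log h_n^{-d}$. For the smallest bandwidths we need one more assumption. It holds for every Lipschitz kernel.
\begin{description}
\item[$(HK')$] There is no countable set that contains $K(u)$ for almost every $u$.
\end{description}

\begin{theo}\label{main}
There are constants $h_0,c_0>0$, depending on the law of $(Y,Z)$ and on $K,\CC,H$, with the following property. Let $h_n\to0$ and $h_n\le\hh_n\le h_0$. Assume that either
\[
\text{(a)}\quad nh_n^d/l_n\to\infty,\qquad\text{or}\qquad\text{(b)}\quad nh_n^d\ge c_0\,l_n\ \text{ and $(HK')$ holds}.
\]
Then there are constants $\mu_n=O(\log l_n)$ such that, for every $s\in\R$,
\[
\PP(M_n-\mu_n\le s)\longrightarrow\exp(-e^{-s}).
\]
\end{theo}

\begin{rem}\rm
Case (a) contains the setting of Theorem \ref{VVK}. It answers the question above, with the transformation $r\mapsto(r-1)\log h^{-d}-\mu_n$. Case (b) reaches the Erd\H os--R\'enyi regime, where a window holds $O(\log n)$ observations and the relevant events are large deviations. Theorem \ref{VVK} does not cover that regime, even to first order.
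\end{rem}

\begin{rem}\label{nec}\rm
The lower bound on $h_n$ is optimal up to the value of $c_0$. There is $c_1>0$ such that $\PP(M_n=\infty)\to1$ whenever $h_n\to 0$ and $1\le nh_n^d\le c_1l_n$. This is shown at the end of Section \ref{Pmain}.
\end{rem}

\begin{rem}\rm
We know of two earlier routes to such limit laws. The first is that of Bickel and Rosenblatt (1973), developed for random fields and scan statistics by Siegmund and Yakir (2000), Chan and Lai (2006), Kabluchko and Wang (2014) and Sharpnack and Arias-Castro (2016), among others. It needs an explicit local limit of the field, and a general VC class has none.

The second is Gaussian approximation of suprema (Chernozhukov, Chetverikov and Kato, 2014). K\"onig, Munk and Werner (2020) apply it to likelihood ratio scans over VC classes, for windows with many more than $\log^{12}n$ observations. For bandwidths that are powers of $n$ or smaller, even the nearly sharp bounds of Chernozhukov, Chetverikov, Kato and Koike (2026) require $nh_n^d\gg\log^3n$. This route also leaves the limit law of the Gaussian supremum to be found.
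\end{rem}

\subsection{Confidence bands of exact asymptotic level}

At this generality we have no closed form for $\mu_n$, but it can be estimated. Let $\hat m(B,h,z)$ be the Nadaraya--Watson estimator, and let $\zeta_1,\dots,\zeta_n$ be independent symmetric signs, independent of the data. Define $M_n^*$ as $M_n$, with the variables $K((Z_i-z)/h)(1_B(Y_i)-m(B,h,z))$ replaced by
\[
\zeta_i\,K\big((Z_i-z)/h\big)\big(1_B(Y_i)-\hat m(B,h,z)\big).
\]
Let $u_n^*$ be the $(1-\alpha)$-quantile of $M_n^*$ given the data, where $0<\alpha<1$.

\begin{theo}\label{boot}
Let $h_n\to0$, $h_n\le\hh_n\le h_0$ and $nh_n^d/\big(l_n(\log l_n)^{10}\big)\to\infty$. Then, for every $s$, $\PP(M_n^*-\mu_n\le s\mid\text{data})\to\exp(-e^{-s})$ in probability. Consequently
\[
\PP\Big(\RR_n\big(m(B,h,z),B,h,z\big)\ge h^de^{-u_n^*}\ \text{ for all }z\in H,\ B\in\CC,\ h\in[h_n,\hh_n]\Big)\longrightarrow1-\alpha .
\]
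\end{theo}

As in Theorem \ref{VVK}, the target is $m(B,h,z)$, and bias is a separate matter. We do not claim that the power $10$ is optimal.

\subsection{The overshoot of a maximum of likelihood ratios}

Let $X_1,\dots,X_n$ be i.i.d.\ with law $P$. For a function $k$ put $S_n(k):=\sum_ik(X_i)$ and $\|k\|^2:=nPk^2$. Let $\GG$ be a class of functions $g$ with $Pe^g=1$, let $P_g:=e^gP$, and set
\[
t(g):=nP_gg,\qquad \xi(g):=S_n(g)-t(g),\qquad \Xi:=\sup_{g\in\GG}\xi(g),\qquad t:=\inf_{g\in\GG}t(g).
\]
Thus $S_n(g)$ is a log-likelihood ratio and $t(g)$ is its mean under the alternative. We let $n$, $P$, $\GG$ and a parameter $x\to\infty$ vary along a sequence, with $v\ge1$ fixed.

\begin{description}
\item[$(HE)$] $\GG$ has an envelope $G\le\e\le1$ with $\|G\|\le x^v$. For every probability measure $Q$ and $0<\delta\le1$, $\GG$ is covered by $(x/\delta)^v$ balls of $L^2(Q)$ of radius $\delta(QG^2)^{1/2}$.
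\item[$(HN)$] For all $0<\omega_1<\omega_2$ there is $c>0$ such that, ultimately, $n(1-|Pe^{i\omega g}|^2)\ge cx^2$ for all $g\in\GG$ and $\omega\in[\omega_1,\omega_2]$.
\end{description}

\begin{theo}\label{over}
Assume $(HE)$ and $t=x^2/2\to\infty$. Assume also that $(HN)$ holds or that $\e\to0$. Then, uniformly for bounded $s$,
\[
\PP(\Xi>s)\sim e^{-s}\,\PP(\Xi>0),\qquad\text{and}\qquad\PP(\Xi>0)\asymp x^{-1}\,\E e^{\Xi}.
\]
If $\e\to0$, then $\PP(\Xi>0)\sim(x\sqrt{2\pi})^{-1}\E e^\Xi$.
\end{theo}

So the overshoot is asymptotically exponential whatever the geometry of the class, even when $t$ is proportional to $n$. The proof starts from the change of measure of Siegmund and Yakir (2000), but it never identifies a limit for the local field. Instead, a tilt of the whole sample is realised by changing a small random part of it. That change moves the height of the field and leaves its shape almost intact.

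The quantity $\E e^\Xi$ is a weighted Shtarkov (1987) sum. For Gaussian processes, Lifshits (1994) related the tail of the supremum to its Laplace transform, and Mourtada (2023) studied the Shtarkov sum.

\section{Proof of Theorem \ref{over}}\label{Pover}

Put $L:=\log x$. A quantity is \emph{negligible} ($\ngl$) if it is $O(x^{-M})$ for every $M$. The letters $c,C$ denote positive constants that may change from line to line. We write $\PP_g,\E_g$ when the sample has law $P_g$.

Since $Pe^g=1$, we have $t(g)=nP(ge^g-e^g+1)$ and $P_ge^{-g}=1$. Taylor's formula then gives, for $g,g'\in\GG$ and $k=g'-g$,
\begin{gather}
2t(g)=e^{O(\e)}\|g\|^2,\qquad \sigma(g)^2:=n\Var_{P_g}(g)=e^{O(\e)}\|g\|^2,\label{e1}\\
|nP_gk|\le C\|k\|^2,\qquad t(g')-t(g)=nP_g(gk)+O(\|k\|^2),\label{e2}\\
\E_g\,e^{S_n(k)/2}=\big(Pe^{(g+g')/2}\big)^n\le e^{-c\|k\|^2}.\label{e3}
\end{gather}
In particular $n\ge cx^2$. If $\e\to0$, then $1-|Pe^{i\omega g}|^2\ge c\omega^2\Var_P(g)$ for bounded $\omega$, so $(HN)$ holds. We may therefore assume $(HN)$.

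\subsection{Step 1: a change of measure}

The next fact combines Corollary 5.1 of Chernozhukov, Chetverikov and Kato (2014) with the exponential inequality of Bousquet (2002).

\begin{fact}\label{max}
Let a class of functions $k$ have an envelope $F\le b\le C$ with $\|F\|\le x^C$, and uniform covering numbers at most $(x/\delta)^C$. Suppose that $\|k\|\le r$ for all $k$, where $r\ge x^{-C}$. Let the sample have a law $P'\le CP$, and put $U:=\sup_k|S_n(k)-nP'k|$. Then
\[
\log\E e^{\theta U}\le C'\theta(r\sqrt L+bL)+C'\theta^2r^2,\qquad 0\le\theta\le C/b,
\]
where $C'$ depends only on $C$. In particular, $\PP(U>rL+bL^2)$ is negligible.
\end{fact}

By $(HE)$ we can split $\GG$ into $N\le x^C$ pieces $\GG_a$, $a\in\AAA\subset\GG$, with $a\in\GG_a$ and $\|g-a\|\le x^{-v-1}$ on $\GG_a$. Put $\omega_a:=\sup_{g\in\GG_a}|\xi(g)-\xi(a)|$. By (\ref{e2}), for $g\in\GG_a$ and $a'\in\AAA$, both $t(g)-t(a)$ and $nP_{a'}(g-a)$ are $O(\|G\|\,\|g-a\|)=O(1/x)$. Fact \ref{max} thus gives
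\begin{equation}\label{osc}
\E_{a'}e^{4\omega_a}\le x^C\qquad(a,a'\in\AAA).
\end{equation}

\begin{lem}\label{crude}
Under $(HE)$ alone, for every event $\Omega$,
\[
\E\sup_{g\in\GG}e^{S_n(g)}\le x^C,\qquad e^{-t}\le\E e^\Xi,\qquad \E[e^\Xi;\Omega]\le x^Ce^{-t}\max_{a\in\AAA}\PP_a(\Omega)^{1/2}.
\]
\end{lem}
\pf We have $e^\Xi\le\sum_ae^{\xi(a)+\omega_a}$ and $\E[e^{\xi(a)}U]=e^{-t(a)}\E_aU$. The third bound follows from (\ref{osc}) and the Cauchy--Schwarz inequality, and the first is proved in the same way. The second holds because $\E e^{\xi(g)}=e^{-t(g)}$. $\Box$

\medskip
Now put $R:=e^\Xi/\sum_{a}e^{\xi(a)}$. Then $1/N\le R\le\max_ae^{\omega_a}$, and for every $U\ge0$,
\begin{equation}\label{SY}
\E[e^\Xi U]=\sum_{a\in\AAA}e^{-t(a)}\,\E_a[RU].
\end{equation}
The theorem will follow from a local limit theorem under the weight $R$.

\begin{lem}\label{llt}
Fix $\delta>0$ and let $I:=(0,\delta]$. Uniformly over $a\in\AAA$ with $t(a)\le t+L^2$, and over $|\Delta|\le 2L^2$,
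\[
\E_a[R;\ \Xi\in\Delta+I]\sim\frac{\delta}{\sigma(a)\sqrt{2\pi}}\ \E_aR .
\]
\end{lem}

Steps 2 to 4 prove this lemma. We fix $a$ and write $\sigma:=\sigma(a)\asymp x$. By (\ref{osc}), $R$ has a polynomially bounded second moment, so events of negligible probability contribute negligible amounts. Such amounts are harmless, because $\E_aR\ge1/N$.

\subsection{Step 2: localisation and tilting}

Call $a'\in\AAA$ \emph{near} if $\|a'-a\|\le L^2$ and $t(a')\le t+L^4$. For any other $a'$, (\ref{e3}) gives $\E_ae^{(\xi(a')-\xi(a))/2}\le e^{-cL^4}$. Together with (\ref{osc}), this shows that, outside an event of negligible $\PP_a$-probability, the sum of $e^{\xi(a')+\omega_{a'}}$ over all those $a'$ is less than $e^{\xi(a)}/x$.

We may therefore compute $\Xi$ and $R$ from the near pieces only. Let $\NN$ be their union. For $g\in\NN$ put
\[
k_g:=g-a,\qquad D(g):=\xi(g)-\xi(a)=S_n(k_g)+t(a)-t(g),\qquad D:=\sup_{g\in\NN}D(g)\ge0 .
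\]
With $\bar a:=a-P_aa$, we now have
\[
\Xi=S_n(\bar a)+D,\qquad R=e^D\Big/\sum_{a'\text{ near}}e^{D(a')}.
\]
Since $|t(g)-t(a)|\le CL^4$ on $\NN$, (\ref{e2}) yields
\begin{equation}\label{orth}
\|k_g\|\le2L^2,\qquad |nP_ak_g|\le CL^4,\qquad |nP_a(\bar ak_g)|\le CL^4 .
\end{equation}
The last bound says that the local field $D(\cdot)$ is almost uncorrelated with the height $S_n(\bar a)$.

For $|\Delta|\le xL^2$, let $P^\Delta$ have density $\rho\propto e^{\theta\bar a}$ with respect to $P_a$, where $\theta$ is chosen so that $nP^\Delta\bar a=\Delta$. Then $\theta=O(L^2/x)$, and the likelihood ratio of the sample is
\[
\frac{d\PP_a}{d\PP^\Delta}=\exp\Big(-\frac{\Delta^2}{2\sigma^2}-\theta\big(S_n(\bar a)-\Delta\big)+O(L^6/x)\Big).
\]
We have $\rho-1=\theta\bar a+O(\theta^2(\bar a^2+P_a\bar a^2))$, so (\ref{orth}) gives
\begin{equation}\label{drift}
nP_a\big((\rho-1)k_g\big)=O(L^6/x).
\end{equation}
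By Fact \ref{max}, the event $\{D>L^5\}$ is negligible under both $\PP_a$ and $\PP^\Delta$, and (\ref{osc}) also holds under $\PP^\Delta$. On $\{D\le L^5,\ \Xi\in\Delta+I\}$ we have $\theta(S_n(\bar a)-\Delta)=o(1)$. Hence, uniformly in $|\Delta|\le xL^2$,
\begin{equation}\label{tilt}
\E_a[R;\Xi\in\Delta+I]=(1+o(1))\,e^{-\Delta^2/2\sigma^2}\,\E^\Delta[R;\Xi\in\Delta+I]+\ngl
\end{equation}

\subsection{Step 3: the tilt is carried by a small random block}

Put $\gamma:=x^{-4/5}$ and $w:=\sigma\sqrt\gamma\asymp x^{3/5}$. Let $Q$ have density $1+(\rho-1)/\gamma=1+O(L^2x^{-1/5})$ with respect to $P_a$. Then
\[
P^\Delta=(1-\gamma)P_a+\gamma Q .
\]
We realise $\PP^\Delta$ as follows. Each index is put in a set $J$ independently with probability $\gamma$. Then $X_i$ is drawn from $Q$ if $i\in J$, and from $P_a$ otherwise. Let $\mathcal B$ be generated by $J$ and $(X_i)_{i\notin J}$. The point of the construction is that \emph{the law of these variables does not depend on $\Delta$}.

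Let $D'(g),D',R',\Xi'$ be defined as $D(g),D,R,\Xi$, but summing only over $i\notin J$. They are $\mathcal B$-measurable, and $\E R'^2\le x^C$ by the proof of (\ref{osc}). Put
\[
V(g):=\sum_{i\in J}k_g(X_i),\qquad V_0:=\sum_{i\in J}\bar a(X_i).
\]
Then $D(g)=D'(g)+V(g)$ and $\Xi=\Xi'+V_0+(D-D')$. By (\ref{orth}) and (\ref{drift}), $nQk_g=O(L^4)$.

Let $\eta:=x^{-1/20}$. Choose $g^*\in\NN$, depending only on $(X_i)_{i\le n}$, with $D(g^*)\ge D-\eta$. Choose a $\mathcal B$-measurable $g'\in\NN$ with $D'(g')\ge D'-\eta$. Let $\pi'$ be the probability on the near points that is proportional to $e^{D'(a')}$. Define
\[
\Omega_0:=\Big\{\sup_\NN|V|\le\sqrt L\Big\},\quad \Omega_1:=\{V(g^*)\le\eta\},\quad \Omega_2:=\Big\{|V(g')|+\sum_{a'}\pi'_{a'}|V(a')|\le\eta\Big\}.
\]
On $\Omega_0$ we have
\begin{equation}\label{rough}
|D-D'|\le\sqrt L,\qquad e^{-2\sqrt L}\le R/R'\le e^{2\sqrt L}.
\end{equation}
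On $\Omega_0\cap\Omega_1\cap\Omega_2$ we have $|D-D'|\le2\eta$ and $|\sum\pi'_{a'}e^{V(a')}-1|\le\eta e^{\sqrt L}$, so that
\begin{equation}\label{fine}
D-D'=o(1),\qquad R/R'=1+o(1).
\end{equation}

\begin{lem}\label{givenX}
$\PP^\Delta(\Omega_0^c)$ is negligible. Outside an event of negligible probability determined by $(X_i)_{i\le n}$, we have $\PP^\Delta(\Omega_1^c\mid X_1,\dots,X_n)\le x^{-7/10+o(1)}$.
\end{lem}
\pf Given the sample, the events $\{i\in J\}$ are independent with probabilities $\gamma\chi(X_i)$, where $\chi:=dQ/dP^\Delta\le2$. Note that $nP^\Delta(\chi k_g)=nQk_g=O(L^4)$. By Fact \ref{max}, outside a negligible event,
\[
\sup_\NN|S_n(\chi k_g)|\le L^5,\qquad\sup_\NN S_n(k_g^2)\le L^5,\qquad S_n(G^2)\le x^C .
\]
Condition on such a sample. Each $V(g)$ then has mean and variance $O(\gamma L^5)$. Chebyshev's inequality at $g^*$ gives the second claim.

By $(HE)$, the class $\{k_g\}$ is covered by $x^C$ balls of radius $1/x$ for the norm $S_n(k^2)^{1/2}$, with centres in the class. At a centre, Bennett's bound gives $\log\E e^{\pm(L/5)(V-\E V)}\le C\gamma L^5e^{2L/5}\le1$. So the probability that $|V-\E V|>\sqrt L/2$ at some centre is negligible. The centred process is sub-Gaussian for the same norm. By Dudley's bound, its oscillation over the balls is at most $CL/x$ outside a negligible event. This proves the first claim. $\Box$

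\begin{lem}\label{givenB}
Let $\varphi_w$ be the $N(0,w^2)$ density, and let $I'$ be a fixed bounded interval. Outside a $\mathcal B$-measurable event of negligible probability, uniformly in $u\in\R$ and $\Delta$,
\begin{align}
\PP^\Delta(V_0-\Delta\in u+I'\mid\mathcal B)&=(1+o(1))\,|I'|\,\varphi_w(u)+\ngl,\label{b1}\\
\PP^\Delta\big(|V_0-\Delta-u|\le2\sqrt L,\ \Omega_2^c\mid\mathcal B\big)&\le x^{-1/10+o(1)}\,\varphi_w(u)+\ngl\label{b2}
\end{align}
\end{lem}
\pf We have $\gamma n\ge cx^{6/5}$, and $\big||J|-\gamma n\big|\le L^2\sqrt{\gamma n}$ outside a negligible event. Also $Q\bar a=\Delta/(\gamma n)$. So, given $\mathcal B$, $V_0$ is a sum of bounded i.i.d.\ variables, with mean $\Delta+O(x^{2/5}L^4)$ and variance $w^2(1+O(L^2x^{-1/5}))$. For $|u|>wL^2$, Bernstein's inequality shows that all the terms are negligible.

For $|u|\le wL^2$, tilt the observations in $J$ exponentially in $\bar a$, so that $V_0$ has mean $\Delta+u$. The tilting parameter is $O(L^2/w)$. On the event $|V_0-\Delta-u|\le2\sqrt L$, the likelihood ratio of the original law to the tilted one is $\exp(-u^2/2w^2+o(1))$.

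The tilted law $\widetilde Q$ of one observation satisfies $cP\le\widetilde Q\le CP$. Hence $1-|\widetilde Qe^{i\omega a}|^2\ge c^2(1-|Pe^{i\omega a}|^2)$. By $(HN)$, the characteristic function of $V_0$ has modulus at most $e^{-cw^2}$ on each interval $[\omega_1,\omega_2]$. Since the summands are bounded, the modulus is at most $e^{-cw^2\omega^2}$ near the origin. Fourier inversion, as in the local limit theorem of Stone (1965), shows that the tilted probability in (\ref{b1}) is $(1+o(1))|I'|/(w\sqrt{2\pi})$. This proves (\ref{b1}).

Under the tilted law each $V(g)$ has variance $O(\gamma L^4)$. By the Cauchy--Schwarz inequality its mean is $O(\gamma L^4+(L^2/w)\,w\sqrt\gamma L^2)=O(\sqrt\gamma L^4)$. As $g'$ and $\pi'$ are $\mathcal B$-measurable, $\Omega_2^c$ has tilted probability at most $C\gamma L^8/\eta^2$. This is $x^{-1/10+o(1)}/w$, which proves (\ref{b2}). $\Box$

\subsection{Step 4: end of the proof of Theorem \ref{over}}

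Put $\Theta:=\E[R'\varphi_w(\Xi')]$, which does not depend on $\Delta$. For an interval $I'$ and an event $\Omega$, write
\[
\nu(I';\Omega):=\E^\Delta[R;\ \Xi\in\Delta+I',\ \Omega],\qquad \nu'(I';\Omega):=\E^\Delta[R';\ \Xi'+V_0\in\Delta+I',\ \Omega],
\]
and omit $\Omega$ when it is the whole space. All relations in this paragraph hold up to negligible terms. By (\ref{b1}), $\nu'(I')=(1+o(1))|I'|\Theta$ for fixed $I'$. Let $I^*:=[-2\sqrt L,2\sqrt L]$. By (\ref{rough}) and (\ref{b2}),
\[
\nu(I';\Omega_2^c)+\nu'(I';\Omega_2^c)\le2e^{2\sqrt L}\,\nu'(I^*;\Omega_2^c)\le x^{-1/10+o(1)}\Theta .
\]
Since $R$ and $\Xi$ are functions of the sample, (\ref{rough}) and Lemma \ref{givenX} give
\[
\nu(I';\Omega_1^c)+\nu'(I';\Omega_1^c)\le2e^{2\sqrt L}\,\nu(I^*;\Omega_1^c)\le x^{-7/10+o(1)}\nu(I^*)\le x^{-7/10+o(1)}\nu'(2I^*)\le x^{-7/10+o(1)}\Theta .
\]
On $\Omega_0\cap\Omega_1\cap\Omega_2$ we use (\ref{fine}), with intervals $I'$ slightly smaller and slightly larger than $I$. We obtain $\nu(I)=(1+o(1))\delta\Theta$.

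Thus (\ref{tilt}) becomes
\[
\E_a[R;\Xi\in\Delta+I]=(1+o(1))\,e^{-\Delta^2/2\sigma^2}\,\delta\Theta+\ngl,\qquad|\Delta|\le xL^2 .
\]
Sum this over the multiples $\Delta$ of $\delta$. The event $\{|\Xi|>xL^2-\delta\}$ is negligible under $\PP_a$, so $\E_aR\sim\sigma\sqrt{2\pi}\,\Theta$. This proves Lemma \ref{llt}.

Finally, apply (\ref{SY}) with $U=e^{-\Xi}1_{\{\Xi>s\}}$. The points with $t(a)>t+L^2$ and the event $\{\Xi>L^2\}$ contribute $e^{-t}\cdot\ngl$ Apply Lemma \ref{llt} on consecutive intervals of length $\delta$, and then let $\delta\to0$. This gives
\[
\PP(\Xi>s)\sim e^{-s}\sum_{t(a)\le t+L^2}\frac{e^{-t(a)}\E_aR}{\sigma(a)\sqrt{2\pi}},\qquad\text{while}\qquad\E e^\Xi\sim\sum_{t(a)\le t+L^2}e^{-t(a)}\E_aR .
\]
By (\ref{e1}), $\sigma(a)=xe^{O(\e)+o(1)}$ in these sums. The theorem follows. $\Box$

\section{Proof of Theorem \ref{main}}\label{Pmain}

For a function $f$ and $\lambda\ge0$, put $\ell(f,\lambda):=S_n(\log(1+\lambda f))$, with value $-\infty$ unless every $1+\lambda f(X_i)$ is positive. Put $T(f):=\sup_{\lambda\ge0}\ell(f,\lambda)$. By convex duality (Owen, 2001, Chapter 3), minus the logarithm of the empirical likelihood ratio for the constraint $\sum p_if(X_i)=0$ equals $\max\{T(f),T(-f)\}$. This depends only on the observations at which $f\ne0$, and it is unchanged when $f$ is rescaled.

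\subsection{Step 1: the empirical likelihood ratio over one class}

Fix a constant $A$. Let $\FF$ be a class of functions with $Pf=0$ and $Pf^2=1$. Suppose that it has an envelope $F\le b$ with $PF^2\le A$, and uniform covering numbers at most $(A/\delta)^A$. Each $f$ carries a threshold $t_f\in[t,t+A]$, where $t=\inf t_f=x^2/2\to\infty$. We assume that
\[
\e:=bx/\sqrt n
\]
is at most a small constant. Let $T^\circ(f)$ be the supremum of $\ell(f,\lambda)$ over $x/4\le\lambda\sqrt n\le4x$.

For such $\lambda$ put $\psi(\tau):=n\log P(1+\lambda f)^\tau$. Then $\psi(0)=\psi(1)=0$, and $\psi''=n\lambda^2(1+O(\e))$ on $[0,10]$. So the equation $\psi'(\tau)=t_f$ has a root $\tau\in[1/2,9]$. Define
\[
g_{f,\lambda}:=\tau\log(1+\lambda f)-\psi(\tau)/n .
\]
Then $Pe^{g_{f,\lambda}}=1$, and
\begin{equation}\label{tau}
\xi(g_{f,\lambda})=\tau\big(\ell(f,\lambda)-t_f\big),\qquad t(g_{f,\lambda})-t_f=\psi(1)-\psi(\tau)-(1-\tau)\psi'(\tau)\asymp x^2(\tau-1)^2 .
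\end{equation}
The quantity $\psi'(1)=nP[(1+\lambda f)\log(1+\lambda f)]$ increases with $\lambda$, and its derivative in $\log\lambda$ is of order $x^2$. Hence there is a unique $\lambda_f$ for which $\tau=1$, and
\begin{equation}\label{lam}
|\lambda/\lambda_f-1|\le C|\tau-1| .
\end{equation}
We write $g_f:=\log(1+\lambda_ff)$.

Let $\GG$ be the class of all the $g_{f,\lambda}$, and let $\GG_1$ be the part where $|\tau-1|\le L/x$. These functions are Lipschitz images of $f$ and of three bounded parameters. So $\GG$ satisfies $(HE)$, with envelope $Cx(F+1)/\sqrt n\le C\e$. Also $\inf_\GG t(g)=\inf_{\GG_1}t(g)=t$.

\begin{lem}\label{cell}
Put $p(s):=\PP(\exists f\in\FF:\ T(f)>t_f+s)$.
\begin{itemize}
\item[(i)] Outside an event of probability at most $e^{-3t}$, $T(f)=T^\circ(f)$ for every $f$ with $T(f)>0.96\,t$. Moreover $p(0)\le x^Ce^{-t}$.
\item[(ii)] If $\e\to0$, or if $\GG$ satisfies $(HN)$, then $p(0)\ge ce^{-t}/x$ and $p(s)\sim e^{-s}p(0)$ for bounded $s$.
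\item[(iii)] If $\e\to0$, then $p(0)\sim(x\sqrt{2\pi})^{-1}\,\E\sup_{\GG_1}e^{\xi(g)}$.
\end{itemize}
\end{lem}
\pf Apply the first bound of Lemma \ref{crude} to the densities proportional to $e^{2xf/\sqrt n}$, and to those proportional to $(1+4xf/\sqrt n)^{1/2}$. The logarithms of the normalising constants of the $n$-samples are $2x^2(1+O(\e))$ and $-2x^2(1+O(\e))$. By Markov's inequality, outside an event of probability $e^{-3t}$,
\[
\sup_fS_n(f)\le1.9\,x\sqrt n,\qquad\sup_f\ell(f,4x/\sqrt n)\le0 .
\]
Then $\ell(f,\lambda)\le\lambda S_n(f)\le0.95\,t$ for $\lambda\sqrt n<x/4$. By concavity, $\ell(f,\lambda)\le0$ for $\lambda\sqrt n>4x$. This is the first claim of (i). The second follows from (\ref{tau}) and Lemma \ref{crude}.

On $\GG\setminus\GG_1$ we have $t(g)\ge t+cL^2$. So Lemma \ref{crude} gives, for each fixed $C$,
\begin{equation}\label{out}
\PP\Big(\sup_{\GG\setminus\GG_1}\xi(g)>-C\Big)=e^{-t}\cdot\ngl
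\end{equation}
On $\GG_1$, the inequality $\ell(f,\lambda)>t_f+s$ reads $\xi(g_{f,\lambda})>\tau s=s+o(1)$. Now apply Theorem \ref{over} to $\GG_1$. $\Box$

\subsection{Step 2: discretisation into cells}

Let $P$ be the law of $X=(Y,Z)$. By Scheff\'e's lemma we can choose $h_0$ so small that, at all points $z'$ within distance $2h_0\sqrt d$ of $H$, $f_Z(z')$ and $\Var(1_B(Y)\mid Z=z')$ are bounded away from zero. We also arrange that $m(B,h,z)$ is bounded for $h\le h_0$, and that these points carry probability at most $1/2$. Then
\[
\varsigma^2:=\E\big[K^2((Z-z)/h)(1_B(Y)-m(B,h,z))^2\big]\asymp h^d .
\]
We use the standardised functions $f=\pm\varsigma^{-1}K((Z-z)/h)(1_B(Y)-m(B,h,z))$, with thresholds $t_f=\log h^{-d}+\mu$.

Let $r_j:=2^jh_n$ for those $j\ge0$ with $r_j\le\hh_n$. There are at most $Cl_n$ such levels. A \emph{cell} $q$ of level $j$ consists of the functions with $h\in[r_j,2r_j)\cap[h_n,\hh_n]$ and with $z\in H$ in a given cube of the grid of side $r_j$. Its \emph{window} is the concentric cube of side $3r_j$. All functions of the cell vanish when $Z$ is outside the window. The number of cells of level $j$ is of order $r_j^{-d}$.

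Call a level \emph{fine} if $\log r_j^{-d}>(\log l_n)^2$, and \emph{coarse} otherwise. Level $0$ is fine. Until Step 4 we consider only fine levels, and $\mu=O(\log l_n)$.

By $(HK)$ and $(H\CC)$, a cell is a class as in Step 1. So is a union of boundedly many cells of comparable size. The parameters are
\[
b\asymp r_j^{-d/2},\qquad t=\log r_j^{-d}+\mu+O(1)\le2l_n,\qquad \e^2\asymp t/(nr_j^d)\le 2l_n/(nh_n^d).
\]
In case (a), $\e\to0$ uniformly. In case (b), $\e$ is small if $c_0$ is large, and we must check $(HN)$.

Choose $\iota\in\{0,1\}$ with $|\iota-m|\ge1/2$. The event $\{1_B(Y)=\iota\}$ has conditional probability bounded below, and $P(f=0)\ge1/2$. Hence
\[
1-|Pe^{i\omega g_{f,\lambda}}|^2\ \ge\ P\big[1-\cos\big(\omega\tau\log(1+\lambda f)\big)\big]\ \ge\ ch^d\int\Big(1-\cos\big(\omega\tau\log(1+\vartheta K(u))\big)\Big)du,
\]
where $\vartheta=\pm\lambda(\iota-m)/\varsigma$ and $|\vartheta|\asymp\e$. The integral divided by $\vartheta^2$ is a continuous function of $(\omega\tau,\vartheta)$, and it has a positive limit at $\vartheta=0$. By $(HK')$ it is also positive for $\vartheta\ne0$. It is therefore bounded below on the compact set of relevant values. Since $nh^d\vartheta^2\asymp x^2$, $(HN)$ holds.

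Lemma \ref{cell} holds along every sequence of classes, so it holds uniformly over the cells. Put
\[
E_q:=\{\exists f\in q:\ T^\circ(f)>t_f\},\qquad p_q:=\PP(E_q).
\]
At level $j$ we have
\begin{equation}\label{pq}
c\,l_n^{-1/2}\,r_j^de^{-\mu}\le p_q\le l_n^C\,r_j^de^{-\mu}.
\end{equation}
By Lemma \ref{cell}(i), using $T^\circ$ in place of $T$ in all the cells changes probabilities by $o(1)$.

\subsection{Step 3: Poisson approximation}

Fix $\varrho\in\R$. Let $\widetilde\PP$ refer to a sample whose size is Poisson with mean $n+\varrho\sqrt n$. The events $E_q$ keep their definitions.

\begin{lem}\label{poi}
Let $U\subset\R^d$ satisfy $\pi:=\PP(Z\in U)\le Ce^{-(\log l_n)^2}$. Uniformly over events $\Omega$ determined by the observations with $Z_i\in U$,
\[
\widetilde\PP(\Omega)=(1+o(1))\,\PP(\Omega)+O(h_n^{3d}).
\]
\end{lem}
\pf Given the number $k$ of observations in $U$, the two models agree. By Bernstein's inequality, in both models $|k-n\pi|\le C(\sqrt{n\pi l_n}+l_n)$ except with probability $O(h_n^{3d})$. For such $k$, the logarithm of the ratio of the binomial to the Poisson probability is
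\[
O\big(\pi+k/n+(k-n\pi)^2/n+|k-n\pi|/\sqrt n\big).
\]
This tends to $0$, because $\pi l_n\to0$ and $l_n\le\log n$. $\Box$

\medskip
Call two distinct cells \emph{adjacent} if their windows meet and their levels differ by at most a constant $j_0$. Each cell has boundedly many adjacent cells. Put $\eta_n:=\exp(-c(\log l_n)^2)$, which is smaller than every power of $l_n$.

\begin{lem}\label{pair}
If $j_0$ is large and $c$ is small, then $\PP(E_q\cap E_{q'})\le\eta_n\,p_{q'}$ whenever $q$ and $q'$ are distinct, not adjacent, and the level of $q'$ is at most that of $q$.
\end{lem}
\pf If the windows are disjoint, the two events are independent under $\widetilde\PP$. The bound then follows from Lemma \ref{poi} and (\ref{pq}).

Otherwise the levels differ by some $k>j_0$. Let $x,t$ and $x',t'$ be the parameters of $q$ and $q'$, so that $x'^2\le x^2+Ck$. Let $a=g_{f',\lambda}$ with $f'\in q'$, and let $f\in q$. Since $Pf=0$,
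\[
\sqrt n\,|P_af|\le C\sqrt n\,\lambda\,P|ff'|\le Cx'2^{-dk/2}\le x/16
\]
when $j_0$ is large. On $E_q$ we have $\sup_{f\in q}S_n(f)>t\sqrt n/(4x)=x\sqrt n/8$. Apply Fact \ref{max} to the functions $xf/\sqrt n$, with $\theta$ a small constant. This gives $\PP_a(E_q)\le e^{-cx^2}$. Now (\ref{tau}) and Lemma \ref{crude}, applied to $q'$, give
\[
\PP(E_q\cap E_{q'})\le l_n^Ce^{-t'}e^{-cx^2/2}.
\]
Since $x^2\ge(\log l_n)^2$, the lemma follows from (\ref{pq}). $\Box$

\medskip
Order the cells in any way. Let $A_q$ be the event that $E_q$ occurs and that $E_{q'}$ occurs for no adjacent $q'<q$. Some $E_q$ occurs if and only if some $A_q$ occurs. Put
\[
\Lambda(\mu):=\sum_q\PP(A_q).
\]

Suppose that $E_q$ occurs. Pass repeatedly to a smaller adjacent cell whose event occurs, until this is no longer possible. Either the path ends at a cell $q'$ equal or adjacent to $q$, and then $A_{q'}$ occurs. Or it visits a cell $q''$ at distance two from $q$ in the adjacency graph, and then $E_q\cap E_{q''}$ occurs. Summing over $q$ and using Lemma \ref{pair}, we get
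\begin{equation}\label{comp}
c\sum_qp_q\le\Lambda(\mu)\le\sum_qp_q .
\end{equation}

Each $\PP(A_q)$ is the difference of the probabilities of two unions of boundedly many events $E_{q'}$, with $q'$ equal or adjacent to $q$. Lemma \ref{cell} applies to both unions, and by (\ref{comp}) the errors add up to $o(\Lambda(\mu))$. Hence, uniformly for $\mu=O(\log l_n)$ and bounded $s$,
\begin{equation}\label{shift}
\Lambda(\mu+s)\sim e^{-s}\Lambda(\mu).
\end{equation}
By (\ref{pq}) and (\ref{comp}), $\Lambda(-C\log l_n)>1>\Lambda(C\log l_n)$ for a large $C$. By (\ref{shift}), some $\mu'$ between these two points has $\Lambda(\mu')\in[1/3,3]$. We define
\[
\mu_n:=\mu'+\log\Lambda(\mu'),\qquad\text{so that}\qquad\Lambda(\mu_n+s)\to e^{-s}.
\]

From now on $\mu=\mu_n+s$. We use the following result.

\begin{fact}[Arratia, Goldstein, Gordon, 1989]
Suppose that each event $A_q$ is independent of the family of all $A_{q'}$ with $q'$ outside a neighbourhood $N_q\ni q$. Then the probability that no $A_q$ occurs differs from $\exp(-\sum_q\PP(A_q))$ by at most
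\[
\sum_q\sum_{q'\in N_q}\PP(A_q)\PP(A_{q'})+\sum_q\sum_{q'\in N_q\setminus\{q\}}\PP(A_q\cap A_{q'}).
\]
\end{fact}

Let $U_q$ be the union of the windows of $q$ and of its adjacent cells. Apply the fact under $\widetilde\PP$, with $N_q:=\{q':U_{q'}\cap U_q\ne\emptyset\}$. A cell has at most $Cl_n$ such neighbours at its own or higher levels. For adjacent cells, $A_q\cap A_{q'}=\emptyset$. There are $O(h_n^{-d})$ cells in all. By Lemmas \ref{poi} and \ref{pair}, the error is at most
\[
Cl_n\big(\max_qp_q+\eta_n\big)\sum_qp_q+o(1)=o(1).
\]
Hence, for every $\varrho\in\R$,
\begin{equation}\label{poilim}
\widetilde\PP(\text{no }E_q\text{ occurs})\longrightarrow\exp(-e^{-s}).
\end{equation}

\subsection{Step 4: end of the proof of Theorem \ref{main}}

We first return to a fixed sample size. Let $O$ be a fixed neighbourhood of $H$ that contains all the windows and has $\pi:=\PP(Z\in O)\in(0,1)$. Let $\Phi_n(y)$ be the probability that no $E_q$ occurs, given that exactly $\lfloor n\pi+y\sqrt{n\pi}\rfloor$ observations fall in $O$.

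Let $\Phi$ be any weak-$*$ limit point of $(\Phi_n)$ in $L^\infty(\R)$. By (\ref{poilim}) and the local limit theorem for Poisson laws, the integral of $\Phi$ against every normal density of variance $1$ equals $\exp(-e^{-s})$. The normal location family is complete, so $\Phi=\exp(-e^{-s})$ almost everywhere. By the local limit theorem for binomial laws, (\ref{poilim}) also holds under $\PP$.

It remains to include the coarse levels. If there are any, then there are at least $cl_n$ fine levels. So (\ref{pq}) and (\ref{comp}) give $\Lambda(\mu)\ge c\,l_n^{1/2}e^{-\mu}$, and therefore $\mu_n\ge\frac13\log l_n$. There are $O((\log l_n)^2)$ coarse levels, and on them $x\to\infty$ and $x\le C\log l_n$. By Lemma \ref{cell}(i), the probability of an exceedance in some coarse cell is at most $(\log l_n)^Ce^{-\mu_n}\to0$. This proves Theorem \ref{main}. $\Box$

\medskip
\noindent\textbf{Proof of Remark \ref{nec}}: Fix $B$, and take $ch_n^{-d}$ disjoint cubes of side $h_n$ centred in $H$. Under $\widetilde\PP$, independently for each cube, the following happens with probability at least $ce^{-Cnh_n^d}\ge ch_n^{Cc_1d}$: the cube holds exactly one observation, and the corresponding $f$ does not vanish there. In that case $\RR_n=0$. If $Cc_1<1$, this happens in some cube with probability tending to one. The argument of Step 4 transfers the conclusion to $\PP$. $\Box$

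\section{Proof of Theorem \ref{boot}}\label{Pboot}

The bandwidth condition gives $\e L^5\to0$ uniformly over the fine cells. In Steps 1 and 2, $\FF$ is any class as in Step 1 of Section \ref{Pmain} for which $\e L^5\to0$.

\subsection{Step 1: one likelihood ratio for each function}

Put $u_f:=\lambda_ff$ and $x_f:=\sqrt{2t_f}$.

\begin{lem}\label{geom}
If $g_{f,\lambda}\in\GG_1$, then $\|g_{f,\lambda}-g_f\|\le C(\e L+L^2/x)$. Moreover, for all $f,f'\in\FF$,
\begin{equation}\label{dist}
\|u_f-u_{f'}\|^2=(1+O(\e))\,P(x_ff-x_{f'}f')^2 .
\end{equation}
\end{lem}
\pf Write $g=g_{f,\lambda}$ and $g-g_f=\vartheta g_f+k$, where $\vartheta:=\tau\lambda/\lambda_f-1$. By (\ref{lam}), $\vartheta=O(L/x)$. The remainder is
\[
k=\tau\lambda\Big(\frac{\log(1+\lambda f)}\lambda-\frac{\log(1+\lambda_ff)}{\lambda_f}\Big)-\frac{\psi(\tau)}n .
\]
The bracket is $O(|\lambda-\lambda_f|f^2)$, and $|\psi(\tau)|\le Cx^2|\tau-1|$. So $\|k\|\le C\e L$. By (\ref{tau}) and (\ref{e2}),
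\[
O(L^2)=t(g)-t(g_f)=\vartheta\,nP_{g_f}(g_f^2)+O(x\e L+L^2).
\]
Hence $x|\vartheta|\le C(\e L+L^2/x)$, which proves the first claim.

Let $\phi(u):=2(1+u)\log(1+u)-2u$ and $\rho(u)^2:=nP\phi(u)/\|u\|^2$. Then $x_ff=\sqrt n\,\rho(u_f)u_f$. For $|u|\le C\e$, the derivative of $\phi(u)-u^2$ is $O(\e|u|)$. Also $\|u_f\|\asymp x$. Therefore $\rho(u_f)=1+O(\e)$ and $|\rho(u_f)-\rho(u_{f'})|\le C\e\|u_f-u_{f'}\|/x$. This gives (\ref{dist}). $\Box$

\medskip
Let $\delta:=C(\e L+L^2/x)$ with $C$ large, and let $\eta:=C'(\delta L+\e L^2)$, which tends to $0$. Take the net $\AAA$ of Section \ref{Pover} for the class $\GG_1$. Put
\[
\Omega_a:=\Big\{\sup_{g\in\GG_1,\ \|g-a\|\le2\delta}|S_n(g-a)|>\eta\Big\},\qquad\Gamma:=\sum_{a\in\AAA}e^{\xi(a)+\omega_a}1_{\Omega_a}.
\]
By (\ref{e2}) and Fact \ref{max}, $\PP_a(\Omega_a)$ is negligible when $C'$ is large. So (\ref{osc}) gives $\E\Gamma=e^{-t}\cdot\ngl$ By construction, for $g,g'\in\GG_1$,
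\begin{equation}\label{stab}
\|g-g'\|\le\delta\ \text{ and }\ e^{\xi(g)}>\Gamma\quad\Longrightarrow\quad|S_n(g-g')|\le2\eta .
\end{equation}
Since $t(g_{f,\lambda})\ge t(g_f)$, Lemma \ref{geom} and (\ref{stab}) give
\begin{equation}\label{red}
e^{\xi(g_{f,\lambda})}\le\max\big\{e^{2\eta+\xi(g_f)},\ \Gamma\big\}\qquad(g_{f,\lambda}\in\GG_1).
\end{equation}

Choose $\FF'\subset\FF$, with at most $x^C$ elements, such that the pairs $(x_ff,t_f)$, $f\in\FF'$, form an $x^{-2}$-net of all such pairs in $L^2(P)\times\R$. By Lemma \ref{cell}(iii), (\ref{red}), (\ref{dist}) and (\ref{stab}),
\begin{equation}\label{sht}
p(0)\sim\frac{\mathcal S}{x\sqrt{2\pi}},\qquad\text{where}\quad\mathcal S:=\E\max_{f\in\FF'}e^{-t_f}\prod_{i=1}^n\big(1+u_f(X_i)\big).
\end{equation}

\subsection{Step 2: invariance under sign changes}

Consider the class $\zeta\FF$ of the functions $(X,\zeta)\mapsto\zeta f(X)$, with the same thresholds. It has the same $L^2$ distances as $\FF$. So (\ref{sht}) holds for it with the same $\FF'$, and with a sum that we call $\mathcal S^\zeta$.

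\begin{lem}\label{inv}
We have $\mathcal S\sim\mathcal S^\zeta$.
\end{lem}
\pf We use Lindeberg's replacement method with a smoothed maximum, in a multiplicative form. Put $\kappa:=(\e L^5)^{1/3}\to0$ and $\beta:=L/\kappa$, so that $\beta\e=\kappa^2/L^4$. Let $|\cdot|_\beta$ be the $\ell^\beta$ norm on $\R^{\FF'}$.

For a positive vector $y$, put $\pi_f:=y_f^\beta/|y|_\beta^\beta$ and $\bar u:=\sum\pi_fu_f$. Factor out $1+\bar u$, which has mean $1$. A second order expansion then gives
\[
\E\big|\big(y_f(1+u_f(X))\big)_f\big|_\beta=|y|_\beta\Big(1+(1+O(\beta\e))\,\frac{\beta-1}4\sum_{f,f'}\pi_f\pi_{f'}P(u_f-u_{f'})^2\Big).
\]
By (\ref{dist}), the double sum is the same for $\FF$ and for $\zeta\FF$, up to a factor $1+O(\e)$.

Put $\gamma:=C\beta\e$ with $C$ large. Whatever $y$ is, one factor from $\FF$ that is omitted with probability $\gamma$ increases the expected norm no more than one factor from $\zeta\FF$. Let $\mathcal S_\gamma$ be defined as $\mathcal S$, with each observation omitted independently with probability $\gamma$. Replacing the $n$ factors one at a time, we get
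\[
\mathcal S_\gamma\le|\FF'|^{1/\beta}\mathcal S^\zeta\le e^{C\kappa}\mathcal S^\zeta .
\]

We now compare $\mathcal S_\gamma$ with $\mathcal S$. As in (\ref{SY}), each of them equals $\sum_{f\in\FF'}e^{-t_f}\E_{g_f}R$. Here $R\in[x^{-C},1]$ is the ratio of the maximum to the sum of the weighted likelihood ratios, computed with or without the omitted observations. Work under $\PP_{g_f}$.

By (\ref{e3}), outside a negligible event, the $f'$ with $\|g_{f'}-g_f\|>L$ change $R$ by a factor $1+o(1)$ in both cases. For any other $f'$, consider the sum of $g_{f'}-g_f$ over the omitted observations. Its mean and variance are $O(\gamma L^2)$, and its terms are $O(\e)$. By Bernstein's inequality, it is $O(\sqrt\gamma L^2+\e L^2)=O(\kappa)$ outside a negligible event. Hence $\mathcal S\sim\mathcal S_\gamma$.

We have shown that $\mathcal S\le(1+o(1))\mathcal S^\zeta$. The roles of the two classes can be exchanged. $\Box$

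\medskip
Let $M_n^\zeta$ be the statistic with signs $\zeta_i$ and with the true $m$ in place of $\hat m$. Section \ref{Pmain} applies to it without change. By (\ref{sht}), Lemma \ref{inv} and (\ref{comp}), its function $\Lambda$ is asymptotically equivalent to that of $M_n$. So $M_n^\zeta-\mu_n$ has the Gumbel limit.

Now take a second independent sequence of signs $\zeta'$. Repeat Steps 3 and 4 of Section \ref{Pmain} with two copies of each cell, one for $\zeta$ and one for $\zeta'$. Cells from different copies are never declared adjacent. Lemma \ref{pair} still holds for them, because $P_a(\zeta'f)=0$ whenever $a$ is built from $\zeta$, and conversely. Thus
\[
\PP\big(M_n^\zeta\le\mu_n+s,\ M_n^{\zeta'}\le\mu_n+s\big)\longrightarrow\exp(-2e^{-s}).
\]
So the variable $\PP(M_n^\zeta\le\mu_n+s\mid\text{data})$ has mean tending to $\exp(-e^{-s})$ and variance tending to $0$. This last device is due to Hoeffding (1952).

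\subsection{Step 3: end of the proof of Theorem \ref{boot}}

It remains to replace $m$ by $\hat m$. Enlarge each cell to the class of standardised functions
\[
\pm\zeta\,K((Z-z)/h)\big(1_B(Y)-m(B,h,z)-\vartheta\big),\qquad|\vartheta|\le1 .
\]
The signs make these functions centred, and their variances before standardisation are of order $h^d$. So the enlarged cell is again a class as in Step 1 of Section \ref{Pmain}.

Put $\bar K:=\varsigma^{-1}K((Z-z)/h)$. Then $|\hat m-m|=|S_n(f)/S_n(\bar K)|$ and $P\bar K\asymp1/b$. By Bousquet's inequality, the probability that $|\hat m-m|>1$ somewhere in a cell of level $j$ is at most $\exp(-cnr_j^d)$. The sum of these bounds over all cells tends to $0$. We may therefore assume that the functions defining $M_n^*$ belong to the enlarged cells. The coarse cells are then discarded as before.

Take a fine cell. Let $a$ be a point of the net of $\GG_1$ for its enlarged class, built from a function $\tilde f$. Averaging over the sign shows that, under $P_a$, the law of $X$ has a density proportional to $1+O(|\tau-1|\lambda^2\tilde f^2)$ with respect to $P$. Hence
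\[
\sqrt n\,|P_af|\le C\e L,\qquad P_a\bar K\ge c/b
\]
for all $f$ and $\bar K$ of the cell. By Fact \ref{max}, the event that $|\hat m-m|>CbL/\sqrt n$ somewhere in the cell has negligible $\PP_a$-probability. Add this event to $\Omega_a$. The bound $\E\Gamma=e^{-t}\cdot\ngl$ is preserved.

Let $\hat f$ be the standardised version of $f$ with $\hat m$ in place of $m$. Outside $\Omega_a$, (\ref{dist}) gives $\|g_{\zeta\hat f}-g_{\zeta f}\|\le C\e L\le\delta$.

Now discard the event of Lemma \ref{cell}(i), the event in (\ref{out}), and the event $\{\Gamma>1/x\}$. Their probability is $e^{-t}\cdot\ngl=o(p_q)$, so their total over the fine cells tends to $0$. On what remains, for bounded $s'$, (\ref{red}) and (\ref{stab}) give
\begin{align*}
T(\zeta\hat f)>t_f+s'\ &\Longrightarrow\ \xi(g_{\zeta\hat f})>s'-o(1)\\
&\Longrightarrow\ \xi(g_{\zeta f})>s'-o(1)\ \Longrightarrow\ T(\zeta f)>t_f+s'-o(1).
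\end{align*}
The same implications hold with $f$ and $\hat f$ exchanged. The limit law of $M_n^\zeta-\mu_n$ is continuous. So the events $\{M_n^*\le\mu_n+s\}$ and $\{M_n^\zeta\le\mu_n+s\}$ differ with probability $o(1)$.

Together with Step 2, this proves the first assertion of Theorem \ref{boot}. It follows that $u_n^*-\mu_n$ converges in probability to the $(1-\alpha)$-quantile of the Gumbel law. The second assertion then follows from Theorem \ref{main}. $\Box$

\end{document}
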